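\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{THM}{Main Result}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\def\s{\subseteq}
\def\sq{\sqsubseteq}
\def\br{\blacktriangleright}
\newcommand{\sd}{{\setlength{\fboxsep}{0.5pt}\fbox{$\diamondsuit$}}}

\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\chr}{Chr}

\begin{document}
\title[Hedetniemi's conjecture for uncountable graphs]{A short proof of Rinot's theorem on Hedetniemi's conjecture for uncountable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Rinot showed that square with built-in diamond at $\lambda$ yields two graphs of size and chromatic number $\lambda^+$ with a countably chromatic tensor product. We give a short, forcing-free proof, using explicitly defined graphs. The method also shows that $\square_\lambda$ and $2^\lambda=\lambda^+$ suffice.
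\end{abstract}

\maketitle

\section{Background}
A coloring of the vertices of a graph $\mathcal G$ is \emph{chromatic} if adjacent vertices get different colors, and $\chr(\mathcal G)$ is the least number of colors in such a coloring. The \emph{tensor product} $\mathcal G_0\times\mathcal G_1$ has as vertices the pairs $(u,v)$, with $u$ from $\mathcal G_0$ and $v$ from $\mathcal G_1$. Two pairs are adjacent when they are adjacent in both coordinates. A chromatic coloring of either factor lifts to the product, and Hedetniemi \cite{Hed} conjectured that one can do no better. For finite graphs, this was refuted by Shitov \cite{Shitov}.

Infinite counterexamples came much earlier. Hajnal \cite{Hajnal} found two $\lambda^+$-chromatic graphs with a $\lambda$-chromatic product, for each infinite $\lambda$. L.~Soukup \cite{LSoukup} forced a model of \textsf{GCH} with two $\aleph_2$-chromatic graphs whose product is countably chromatic. Rinot \cite{Rinot} then obtained arbitrarily large gaps from $\sd_\lambda$, the principle of square with built-in diamond, which is recalled in Section~\ref{sec2}. Our purpose is to give a simpler proof of his theorem.

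\begin{THM}[Rinot] Assume $\sd_\lambda$, where $\lambda$ is an uncountable cardinal. Then there are graphs $\mathcal G_0,\mathcal G_1$, each of size $\lambda^+$, with:
\begin{itemize}
\item $\chr(\mathcal G_0)=\chr(\mathcal G_1)=\lambda^+$;
\item $\chr(\mathcal G_0\times\mathcal G_1)=\aleph_0$.
\end{itemize}
\end{THM}

\begin{cor}[Rinot]\label{corL} If $V=L$, then such a pair of graphs exists for every infinite cardinal $\lambda$.
\end{cor}

The proof in \cite{Rinot} has three layers. It imports from \cite{gaps} an extension lemma for colorings of the $C$-sequence graph. It shows that these colorings form a distributive notion of forcing. And it uses the diamond to build a square sequence that anticipates names for colorings in the generic extension.

Two changes remove these layers. First, our base graph has a vertex for every bounded set of ordinals, and the lower neighbors of a set are the pieces into which the square sequence cuts it. The vertex that defeats a given coloring is then just a union of earlier vertices, so no coloring has to be predicted. Second, where Hajnal and Rinot attach to a vertex a coloring of the other base graph, we attach a closed set of ordinals. Disjoint closed sets alternate only finitely often, and because of this no coloring has to be extended.

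Several ingredients are borrowed. Placing the lower neighbors of a vertex in separate gaps of a club is the idea behind Rinot's $C$-sequence graph \cite{gaps}, and Lambie-Hanson and Rinot \cite{LHR} showed that coherence alone makes the initial segments of that graph countably chromatic. Having a vertex for each choice of neighbors goes back to Zykov \cite{Zykov}. Letting the higher coordinate color the lower one is Hajnal's idea \cite{Hajnal}. Products of trees of closed subsets of disjoint stationary sets were studied by Todorcevic \cite{Tod}, and D.~Soukup \cite{DSoukup} used such trees to build uncountably chromatic graphs without diamond. Lemma~\ref{chain} adapts the usual distributivity argument for shooting a club \cite{AS}. The proof of the Main Result does not rely on any result from these papers.

In Section~\ref{sec3}, we recover Rinot's theorem on products of $n+1$ graphs, and we weaken the hypothesis:

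\begin{cor}\label{corsq} In the Main Result, $\sd_\lambda$ may be replaced by the conjunction of $\square_\lambda$ and $2^\lambda=\lambda^+$.
\end{cor}

\section{Proof of the main result}\label{sec2}
For a set of ordinals $A$, let $\acc(A):=\{\beta<\sup(A)\mid \sup(A\cap\beta)=\beta>0\}$. The principle $\sd_\lambda$ provides, for each nonzero limit $\alpha<\lambda^+$, sets $D_\alpha,X_\alpha\s\alpha$ such that:
\begin{enumerate}
\item $D_\alpha$ is a club in $\alpha$, and $\otp(D_\alpha)\le\lambda$;
\item $D_\beta=D_\alpha\cap\beta$ and $X_\beta=X_\alpha\cap\beta$ whenever $\beta\in\acc(D_\alpha)$;
\item for every $X\s\lambda^+$ and every club $E\s\lambda^+$, some $\delta$ satisfies $\otp(D_\delta)=\lambda$, $X_\delta=X\cap\delta$ and $\acc(D_\delta)\s E$.
\end{enumerate}
By (3), every subset of $\lambda$ is some $X_\delta$, so $2^\lambda=\lambda^+$.

Put $C_\alpha:=\acc(D_\alpha)$ for nonzero limit $\alpha$, and $C_\alpha:=\emptyset$ for all other $\alpha<\lambda^+$. For $i<\lambda^+$, put $S_i:=\{\alpha\mid X_\alpha=\{i\}\}$. The sets $S_i$ are pairwise disjoint, and:
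\begin{enumerate}
\item[(a)] $C_\alpha$ is closed in $\alpha$, has order-type $\le\lambda$, and is unbounded in $\alpha$ if $\cf(\alpha)>\omega$;
\item[(b)] $C_\beta=C_\alpha\cap\beta$ for all $\beta\in C_\alpha$;
\item[(c)] for every $i$ and every club $E\s\lambda^+$, there is $\delta\in S_i$ such that $C_\delta$ is a club in $\delta$ of order-type $\lambda$, and $C_\delta\s E\cap S_i$.
\end{enumerate}
For (c), apply (3) to $\{i\}$ and $E\setminus(i+1)$, and use (2). As $\lambda$ is an uncountable cardinal, $\acc(D_\delta)$ is cofinal in $\delta$ and has order-type $\lambda$.

A \emph{gap} of $C_\alpha$ is an interval $[\beta,\beta')$, where $\beta<\beta'$ are consecutive elements of $C_\alpha$.

\begin{defi} Let $H$ be the family of nonempty bounded subsets of $\lambda^+$. For $a,b\in H$, write $b\lhd a$ if $b=a\cap I$ for some gap $I$ of $C_{\sup(a)}$. Let $\mathcal H$ be the graph on $H$ that joins $a$ and $b$ whenever $b\lhd a$.
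\end{defi}
Note that $b\lhd a$ implies $b\s a$ and $\sup(b)<\sup(a)$.

\begin{lemma}\label{small} For every $\gamma<\lambda^+$, the set $H_\gamma:=\{a\in H\mid\sup(a)<\gamma\}$ has a chromatic coloring $f_\gamma:H_\gamma\rightarrow\omega$.
\end{lemma}
\begin{proof} We use induction on $\gamma$. Vertices with the same supremum are never adjacent, and a countable union of countably chromatic sets of vertices is countably chromatic. So we may assume that $\cf(\gamma)>\omega$. Call $a\in H_\gamma$ \emph{cut} if $C_\gamma$ meets the open interval $(\min(a),\sup(a))$. It suffices to color the uncut vertices and the cut vertices separately.

$\br$ For an uncut $a$, let $\beta(a)$ be the least element of $C_\gamma$ above $\min(a)$, so that $\sup(a)\le\beta(a)<\gamma$. If $b\lhd a$, then $\min(a)\le\min(b)<\beta(a)$, and hence $\beta(b)=\beta(a)$. Thus $a\mapsto f_{\beta(a)+1}(a)$ is chromatic on the uncut vertices.

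$\br$ For each $a\in H_\gamma$, only finitely many $b\lhd a$ are cut. Indeed, suppose otherwise, and put $\delta:=\sup(a)$. Then there is an increasing sequence $\langle[\beta_n,\beta_n')\mid n<\omega\rangle$ of gaps of $C_\delta$ such that $C_\gamma$ meets each $(\beta_n,\beta_n')$. The ordinal $\beta:=\sup_n\beta_n$ belongs to both $C_\gamma$ and $C_\delta\cup\{\delta\}$, so (b) gives $C_\gamma\cap\beta=C_\beta=C_\delta\cap\beta$. This is absurd, since $C_\delta$ misses $(\beta_0,\beta_0')$.

We may therefore color the cut vertices by recursion on their suprema, giving $a$ the least natural number not given to a cut $b\lhd a$.
\end{proof}

\begin{defi} Let $T_i$ consist of the nonempty closed bounded subsets of $\lambda^+$ that are included in $S_i$. Write $x\sq y$ if $x$ is an initial segment of $y$, possibly equal to $y$. The graph $\mathcal G_i$ has vertex set
$$V_i:=\{(a,x)\in H\times T_i\mid \sup(a)\le\max(x)\}.$$
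It joins $(a,x)$ and $(a',x')$ iff $a,a'$ are adjacent in $\mathcal H$ and $x,x'$ are $\sq$-comparable.
\end{defi}

\begin{lemma}\label{product} If $i\neq k$, then $\chr(\mathcal G_i\times\mathcal G_k)\le\aleph_0$.
\end{lemma}
\begin{proof} For $x\in T_i$ and $y\in T_k$, we have $x\cap y=\emptyset$, so $\max(x)\ne\max(y)$. By symmetry, it suffices to color the vertices $((a,x),(b,y))$ with $\max(x)<\max(y)$. For such a vertex, put
$$O(x,y):=\{\min(y\setminus\xi)\mid\xi\in x\}.$$
Between any two elements of $O(x,y)$ lies an element of $x$. As $x$ and $y$ are closed and disjoint, $O(x,y)$ is finite. Its maximum $\gamma$ is above $\max(x)$, so $a\in H_\gamma$. Give the vertex the color
$$\bigl(|O(x,y)|,\ f_\gamma(a)\bigr)\in\omega\times\omega.$$

Suppose that $((a,x),(b,y))$ and $((a',x'),(b',y'))$ are adjacent vertices of this kind, with the same color. Say $x\sq x'$. Since $y\cup y'$ end-extends both $y$ and $y'$,
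$$O(x,y)=O(x,y\cup y')\s O(x',y\cup y')=O(x',y').$$
These finite sets have the same size, and hence the same maximum $\gamma$. So $f_\gamma(a)=f_\gamma(a')$, although $a$ and $a'$ are adjacent in $\mathcal H$. This is a contradiction.
\end{proof}

The next lemma carries out $\lambda$ many extensions, each within its own gap.

\begin{lemma}\label{chain} Let $p\in T_i$. For $j<\lambda$, let $g_j:T_i\rightarrow T_i$ satisfy $x\sq g_j(x)$ for all $x$. Then there are $q\in T_i$ and $x_j\in T_i$ $(j<\lambda)$ such that:
\begin{itemize}
\item $p\sq x_j\sq g_j(x_j)\sq q$ for all $j<\lambda$;
\item $\sup_{j<\lambda}\max(x_j)=\max(q)$;
\item the intervals $[\max(x_j),\max(g_j(x_j))]$ lie in distinct gaps of $C_{\max(q)}$.
\end{itemize}
\end{lemma}
\begin{proof} Set $g_j(z):=\emptyset$ for $z\notin T_i$. By recursion on $\alpha<\lambda^+$, define
$$z_\alpha:=p\cup\bigcup_{\beta\in C_\alpha}g_{\otp(C_\beta)}(z_\beta)\cup\{\alpha\}.$$
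Here $\otp(C_\beta)<\lambda$, by (a) and (b). Let $E$ be the club of all $\epsilon>\max(p)$ such that $g_j(z_\beta)\s\epsilon$ for all $\beta<\epsilon$ and $j<\lambda$. Take $\delta$ as in (c), let $\langle\delta_j\mid j\le\lambda\rangle$ enumerate $C_\delta\cup\{\delta\}$ increasingly, and put $x_j:=z_{\delta_j}$. By (b), for all $k\le\lambda$,
$$x_k=p\cup\bigcup_{j<k}g_j(x_j)\cup\{\delta_k\}.$$

We check by induction on $k\le\lambda$ that $x_k$ is in $T_i$, has maximum $\delta_k$, and end-extends $p$ and all $g_j(x_j)$ with $j<k$. By the induction hypothesis, the latter sets form a $\sq$-chain in $T_i$. By the choice of $E$, we have $\max(p)<\delta_0$ and
$$\delta_j\le\max(g_j(x_j))<\delta_{j+1}\qquad(j<k).$$
So the union of the chain is a subset of $\delta_k$ that is closed in $\delta_k$: either the chain has a last element, or its union is cofinal in $\delta_k$. Adding the point $\delta_k\in S_i$ gives an element of $T_i$, as required.

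Finally, put $q:=x_\lambda$. The $j$-th interval lies in the gap $[\delta_j,\delta_{j+1})$.
\end{proof}

\begin{lemma}\label{large} $\chr(\mathcal G_i)=\lambda^+$ for every $i$.
\end{lemma}
\begin{proof} The map $(a,x)\mapsto\sup(a)$ is chromatic, so $\chr(\mathcal G_i)\le\lambda^+$. Now let $c:V_i\rightarrow\lambda$ be any coloring. For $x\in T_i$, put
$$A(x):=\{c(b,y)\mid (b,y)\in V_i,\ x\sq y,\ \max(x)\le\min(b)\}.$$
This set contains $c(\{\max(x)\},x)$, and it can only shrink when $x$ is end-extended. We apply Lemma~\ref{chain} twice.

$\br$ First, we find $r\in T_i$ with $A(x)=A(r)$ for all $x\sqsupseteq r$. Let $g_j(x)$ be some $y\sqsupseteq x$ with $j\notin A(y)$ if there is one, and let $g_j(x):=x$ otherwise. Apply Lemma~\ref{chain} with any $p\in T_i$, and let $r$ be the resulting $q$. If $x\sqsupseteq r$ and $j\notin A(x)$, then $x\sqsupseteq x_j$, so $j\notin A(g_j(x_j))$, and hence $j\notin A(r)$.

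$\br$ Next, list $A(r)$ as $\{\tau_j\mid j<\lambda\}$, allowing repetitions. For $x\sqsupseteq r$ and $j<\lambda$, choose a vertex $(b_j(x),g_j(x))$ witnessing that $\tau_j\in A(x)$. For other $x$, let $g_j(x):=x$. Apply Lemma~\ref{chain} to $p:=r$ and these new functions, and put
$$a:=\bigcup_{j<\lambda}b_j(x_j).$$
Each $b_j(x_j)$ is a nonempty subset of $[\max(x_j),\max(g_j(x_j))]$. So $\sup(a)=\max(q)$, and $b_j(x_j)\lhd a$ for all $j$. Thus $(a,q)$ is a vertex of $\mathcal G_i$, adjacent to each $(b_j(x_j),g_j(x_j))$. In particular, it has a neighbor of every color in $A(r)$. But $r\sq q$ and $\max(r)\le\min(a)$, so $c(a,q)\in A(r)$. Hence $c$ is not chromatic.
\end{proof}

It follows that $\lambda^+\le|V_i|\le2^\lambda=\lambda^+$. It remains to rule out a finite coloring of the product. This is a well-known observation from \cite{Hajnal}, and we include its proof.

\begin{lemma}\label{infinite} If $\chr(\mathcal G)$ and $\chr(\mathcal G')$ are infinite, then so is $\chr(\mathcal G\times\mathcal G')$.
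\end{lemma}
\begin{proof} The independent sets of $\mathcal G'$ generate a proper ideal, so some ultrafilter $U$ on its vertices contains none of them. Given a finite coloring $c$ of the product, color each vertex $u$ of $\mathcal G$ by the $U$-almost sure value of $c(u,\cdot)$. Some adjacent $u,u'$ get the same color $n$. The set $\{v\mid c(u,v)=c(u',v)=n\}$ is in $U$, so it contains adjacent $v,v'$. Then $(u,v)$ and $(u',v')$ are adjacent, and both have color $n$.
\end{proof}

By Lemmas \ref{product}, \ref{large} and \ref{infinite}, the graphs $\mathcal G_0,\mathcal G_1$ witness the Main Result. So do any two of the graphs $\mathcal G_i$, $i<\lambda^+$.\qed

\subsection*{Proof of Corollary \ref{corL}} In $L$, the principle $\sd_\lambda$ holds for all uncountable $\lambda$ (see \cite{ASS,Rinot}). The case $\lambda=\aleph_0$ is Hajnal's example \cite{Hajnal}.\qed

\section{A generalization}\label{sec3}
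Rinot's theorem on longer products follows from the case of pairs.

\begin{ThB}[Rinot] Assume $\sd_\lambda$, where $\lambda$ is uncountable, and let $0<n<\omega$. There are graphs $\mathcal K_0,\ldots,\mathcal K_n$ of size $\lambda^+$ such that the product of any $n$ of them has chromatic number $\lambda^+$, while the product of all of them has chromatic number $\aleph_0$.
\end{ThB}
\begin{proof} Let $\mathcal K_i$ be the disjoint union of the graphs $\mathcal G_k$ with $k\le n$ and $k\ne i$. Then $\prod_{i\ne k}\mathcal K_i$ has size $\lambda^+$ and contains a diagonal copy of $\mathcal G_k$, so its chromatic number is $\lambda^+$.

The full product is the disjoint union of the graphs $\prod_{i\le n}\mathcal G_{s(i)}$, where $s:n+1\rightarrow n+1$ has no fixed point. No such $s$ is constant, so each of these graphs is countably chromatic, by Lemma~\ref{product} and projection to two coordinates. By Lemma~\ref{infinite}, finitely many colors do not suffice.
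\end{proof}

For regular $\lambda$, the diamond can be dropped. Recall that $\square_\lambda$ asserts the existence of sets $D_\alpha$ satisfying (1) and the first equation of (2).

\begin{ThC} Assume $\square_\lambda$, where $\lambda$ is regular and uncountable. Then there are two graphs of size at most $2^\lambda$ and chromatic number $\lambda^+$ whose product has chromatic number $\aleph_0$.
\end{ThC}
\begin{proof} Define $C_\alpha$ as before, so that (a) and (b) hold. Clause (c) was used only for Lemma~\ref{chain} and to see that $T_i\neq\emptyset$. It therefore suffices to find disjoint nonempty sets $S_0,S_1$ for which Lemma~\ref{chain} holds.

Let $W:=\{\delta<\lambda^+\mid\cf(\delta)=\lambda\}$, and note that $\otp(C_\delta)=\lambda$ for $\delta\in W$. For each $\eta<\lambda^+$, Fodor's lemma, applied to $\delta\mapsto\min(C_\delta\setminus\eta)$, gives $\nu\ge\eta$ for which $\{\delta\in W\mid\nu\in C_\delta\}$ is stationary. Choose two such ordinals $\nu_0\ne\nu_1$ with $\otp(C_{\nu_0})=\otp(C_{\nu_1})$, and put $S_i:=\{\alpha<\lambda^+\mid\nu_i\in C_\alpha\}$. By (b), $S_0\cap S_1=\emptyset$.

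Let $i<2$, let $p$ and $g_j$ be as in Lemma~\ref{chain}, and let $g_\lambda$ be the identity. We repeat the earlier recursion, skipping the gaps that are too short. For $\alpha\in S_i$ above $\max(p)$, put $C'_\alpha:=C_\alpha\setminus(\max(p)+1)$. Since $\nu_i<\max(p)$, (b) gives $C_\alpha'\s S_i$. For such $\alpha$, define recursively:
\begin{itemize}
\item $B_\alpha:=\{\beta\in C'_\alpha\mid y_\beta\s\min((C_\alpha\cup\{\alpha\})\setminus(\beta+1))\}$;
\item $z_\alpha$ is the closure of $p\cup\bigcup_{\beta\in B_\alpha}y_\beta\cup\{\alpha\}$;
\item $y_\alpha:=g_{\otp(B_\alpha)}(z_\alpha)$.
\end{itemize}
By (b), $B_\beta=B_\alpha\cap\beta$ for all $\beta\in C'_\alpha$. It follows by induction that $z_\alpha$ is in $T_i$, has maximum $\alpha$, and end-extends $p$ and all $y_\beta$ with $\beta\in B_\alpha$. Indeed, the latter sets are subsets of $\alpha$ that form a $\sq$-chain in $T_i$, and taking the closure can only add the point $\sup(B_\alpha)\in C'_\alpha\cup\{\alpha\}\s S_i$.

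Let $E$ be the club of all $\epsilon$ such that $y_\beta\s\epsilon$ whenever $\beta<\epsilon$ and $y_\beta$ is defined. Pick $\delta\in S_i\cap W\cap\acc(E\cap W)$ above $\max(p)$. Consider any $\epsilon\in E\cap W$ with $\min(C'_\delta)<\epsilon<\delta$. Since $\otp(C_\epsilon)=\lambda$, (a) and (b) give $\epsilon\notin C_\delta$. So $\max(C_\delta\cap\epsilon)$ exists, and it belongs to $B_\delta$ because $\epsilon\in E$. Hence $B_\delta$ is cofinal in $\delta$, and has order-type $\lambda$. Let $\langle\beta_j\mid j<\lambda\rangle$ be its increasing enumeration, and put $x_j:=z_{\beta_j}$. Then $g_j(x_j)=y_{\beta_j}$, and these sets, together with $q:=z_\delta$, satisfy the conclusion of Lemma~\ref{chain}.
\end{proof}

\subsection*{Proof of Corollary \ref{corsq}} For regular $\lambda$, use Theorem~C. For singular $\lambda$, we quote two results. By Shelah \cite{Shelah}, $2^\lambda=\lambda^+$ implies $\diamondsuit(\lambda^+)$ for uncountable $\lambda$. By Rinot \cite{inside}, $\square_\lambda+\diamondsuit(\lambda^+)$ implies $\sd_\lambda$ for singular $\lambda$. So the Main Result applies.\qed

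\section*{Concluding Remarks}
$\bullet$ The 2013 preprint of \cite{Rinot} asks whether its graphs can be analyzed without forcing. Section~\ref{sec2} removes forcing from the proof of the theorem, but it does so by using different graphs.

$\bullet$ The projection $(a,x)\mapsto a$ is a homomorphism from $\mathcal G_0$ to $\mathcal H$. So, under the hypotheses of Corollary~\ref{corsq}, $\mathcal H$ has size and chromatic number $\lambda^+$, and all its smaller subgraphs are countably chromatic. For regular $\lambda$, the main theorem of \cite{gaps} obtains from the same hypotheses such graphs with chromatic number up to $\lambda$.

\end{document}
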